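\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HC}{\mathcal{HC}(S,\alpha)}

\begin{document}

\title{Weights and Quasi-flats in the Homology Curve Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a closed, oriented surface of genus at least four, and let $\alpha$ be a nonzero integral homology class. Irmer showed that the homology curve complex $\HC$ is not $\delta$-hyperbolic by measuring how multicurves twist around annuli. This paper gives an elementary proof that only keeps track of the number of parallel copies of each curve. Counting the crossings of a single loop shows that these numbers grow at most exponentially with distance. Fibonacci numbers attain exponential growth, and can be made to do so independently in the two halves of $S$.
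\end{abstract}

\section{Introduction}

Let $S$ be a closed, oriented surface of genus $g$, and fix a nonzero class $\alpha\in H_{1}(S,\mathbb{Z})$. The surface is taken to be connected; the disconnected case is deduced in section \ref{flats}. Curves are simple, closed and not null homotopic. A \textit{multicurve} is a finite union of disjoint curves, and may contain parallel curves or null homologous submulticurves.

The \textit{homology curve complex} $\HC$ of \cite{Irmer} has one vertex for each homotopy class of oriented multicurves representing $\alpha$. Vertices that can be realised disjointly span a simplex. Only the one-skeleton is needed here, with the path metric $d$ that gives each edge length one. The complex is \textit{$\delta$-hyperbolic} if each side of every geodesic triangle lies within distance $\delta$ of the union of the other two sides.

Masur and Minsky \cite{MMI} proved that the complex of curves is $\delta$-hyperbolic. The purpose of this paper is to give a simpler proof of theorem 1 of \cite{Irmer}, which says that prescribing the homology class destroys this property.

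\begin{thm}[Irmer]
\label{main}
If $g>3$ and $\alpha\neq 0$, there is no $\delta$ for which $\HC$ is $\delta$-hyperbolic.
\end{thm}

In \cite{Irmer}, large triangles are obtained by twisting a multicurve around two bounding pairs. Schultens \cite{Schultens} carried this construction over to the Kakimizu complex of a surface. The difficulty is to show that no path can undo the twists quickly, and for this \cite{Irmer} appeals to the annular subsurface projections of \cite{MMII}. That requires passing to annular covers, controlling the projections along an edge, and estimating the effect of the twists on the projections.

The idea of moving in two independent directions is retained here, but the directions and the lower bound are different. No Dehn twists, covering spaces, subsurface projections or minimal position arguments are used, and neither is any result of \cite{Irmer}. In section \ref{flats}, theorem \ref{main} is deduced from the following, in which $\|\cdot\|$ is the maximum norm on $\mathbb{Z}^{2}$.

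\begin{thm}
\label{grid}
Suppose $g>3$ and $\alpha\neq 0$, and let $\epsilon=\log(3/2)/\log(3g-3)$. For every integer $N\geq 1$ there are vertices $v(p)$ of $\HC$, indexed by $p\in\{0,\ldots,N\}^{2}$, such that
\[
\epsilon\,\|p-p'\|\leq d(v(p),v(p'))\leq \|p-p'\|.
\]
\end{thm}

\textbf{Weights.} The weight of a curve in a multicurve is the number of its parallel copies. Weighted multicurves in a fixed homology class were studied by Bestvina, Bux and Margalit \cite{BBM} and by Hatcher and Margalit \cite{HM}. Two devices are borrowed from that setting: reading off a weight by intersecting with a dual loop, and changing weights by a move across a pair of pants. In \cite{HM} such moves reduce the total weight, in order to prove connectivity. Here the weights are used to bound distances from below.

\section{Weights and Distances}
\label{weights}

This section shows that the weights at one end of a path constrain the weights at the other end. Throughout, $K=3g-3$, and $\hat{i}$ denotes algebraic intersection number.

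The \textit{support} of a vertex is obtained from a representative multicurve by keeping one curve from each unoriented homotopy class that occurs. Note that $\alpha$ is an integer combination of the classes of the curves in the support. It is standard that a system of disjoint, pairwise nonhomotopic curves has at most $K$ members, and is determined up to ambient isotopy by their homotopy classes \cite{FM}. In particular, supports can be chosen one after another along a path so that consecutive ones are disjoint.

A vertex is \textit{nonseparating} if it has the form $w_{1}c_{1}+\ldots+w_{k}c_{k}$, where the $c_{i}$ are disjoint oriented curves whose union has connected complement, and $w_{i}c_{i}$ stands for $w_{i}\geq 1$ parallel copies of $c_{i}$. The integers $w_{i}$ are its \textit{weights}.

\begin{lem}
\label{sum}
Suppose two nonseparating vertices $v$ and $v'$ are joined by a path of length $D$, whose other vertices are arbitrary. Then each weight of $v'$ is a sum of at most $K^{D}$ terms of the form $\pm w$, where $w$ is a weight of $v$.
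\end{lem}

\begin{proof}
Let $s_{0},\ldots,s_{D}$ be supports of the vertices on the path, running from $v'$ to $v$, with consecutive ones disjoint. Fix a weight $w'$ of $v'$. For each $i$, a loop $\gamma_{i}$, not necessarily simple, will be constructed such that
\[
\hat{i}(\gamma_{i},\alpha)=w'\quad\text{and}\quad\gamma_{i}\text{ crosses }s_{i}\text{ at most }K^{i}\text{ times.}
\]
This suffices, because each crossing of $\gamma_{D}$ with $s_{D}$ contributes plus or minus a weight of $v$ to $\hat{i}(\gamma_{D},\alpha)$.

Since $S\smallsetminus s_{0}$ is connected, some loop crosses the curve of weight $w'$ once and misses the rest of $s_{0}$. Suitably oriented, this is $\gamma_{0}$.

Suppose $\gamma_{i}$ is given. It crosses $s_{i}$ at least once, since $w'\neq 0$. Keep a short piece of $\gamma_{i}$ around each crossing, disjoint from $s_{i+1}$. What remains consists of at most $K^{i}$ arcs, each lying in a component $X$ of $S\smallsetminus s_{i}$. Replace each of them by an arc in $X$, with the same endpoints, that crosses every curve of $s_{i+1}$ at most once. To find this arc, follow an embedded path in the connected graph whose vertices are the components of $X\smallsetminus s_{i+1}$ and whose edges are the curves of $s_{i+1}$ in $X$.

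The resulting loop $\gamma_{i+1}$ crosses $s_{i+1}$ at most $K\cdot K^{i}$ times. Its signed crossings with $s_{i}$ are exactly those of $\gamma_{i}$. As $\alpha$ is a combination of the curves of $s_{i}$, it follows that $\hat{i}(\gamma_{i+1},\alpha)=\hat{i}(\gamma_{i},\alpha)=w'$.
\end{proof}

\section{A Path with Fibonacci Weights}
\label{fibonacci}

In this section the Euclidean algorithm is run backwards, to obtain a path along which the weights grow exponentially. Let $F_{0}=F_{1}=1$ and $F_{n+2}=F_{n+1}+F_{n}$. Since $F_{n+1}\leq 2F_{n}$,
\begin{equation}
\label{growth}
F_{n+2}\geq \tfrac{3}{2}F_{n+1}\qquad\text{for all }n\geq 0.
\end{equation}

\begin{lem}
\label{path}
Let $\Sigma\subset S$ be a connected subsurface of genus at least two with one boundary component. There are oriented curves $a_{0},a_{1},\ldots$ in $\Sigma$ such that, for every $n\geq 0$,
\begin{enumerate}
\item $a_{n}$, $a_{n+1}$ and $a_{n+2}$ are pairwise disjoint,
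\item $\Sigma\smallsetminus(a_{n}\cup a_{n+1})$ is connected, and
\item $F_{n+1}[a_{n}]+F_{n}[a_{n+1}]=[a_{0}]+[a_{1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Because $\Sigma$ has one boundary component, disjoint curves in $\Sigma$ have connected complement exactly when their homology classes are linearly independent. Start with two such curves $a_{0}$ and $a_{1}$.

Given $a_{n}$ and $a_{n+1}$, join the left side of $a_{n}$ to the right side of $a_{n+1}$ by an embedded arc in their complement in $\Sigma$. A regular neighbourhood of the two curves and the arc is a pair of pants, with two boundary curves parallel to $a_{n}$ and $a_{n+1}$. Let $a_{n+2}$ be the third boundary curve, oriented so that
\[
[a_{n+2}]=[a_{n}]-[a_{n+1}].
\]
Then (1) holds, and $[a_{n+1}]$ and $[a_{n+2}]$ are independent, which gives (2) for $n+1$. Finally, (3) follows by induction from
\[
F_{n+2}[a_{n+1}]+F_{n+1}[a_{n+2}]=F_{n+1}[a_{n}]+F_{n}[a_{n+1}].\qedhere
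\]
\end{proof}

\section{Quasi-flats}
\label{flats}

Two copies of the path from section \ref{fibonacci} are now placed side by side, and the weights of the second are multiplied by a large integer $q$. Progress along the second path is then detected by the size of the weights, and progress along the first by their residues modulo $q$.

\begin{proof}[Proof of theorem \ref{grid}]
Since $g>3$, some curve cuts $S$ into two subsurfaces of genus at least two. Apply lemma \ref{path} to obtain curves $a_{n}$ in one of them and $b_{j}$ in the other. Let $q=2F_{N+1}$.

The class $\beta=[a_{0}]+[a_{1}]+q([b_{0}]+[b_{1}])$ is primitive, because a loop crossing $a_{0}$ once and missing the other three curves has intersection number $\pm1$ with it. The homeomorphisms of $S$ act transitively on primitive classes \cite[proposition 6.2 and section 1.3]{FM}. After moving all the curves by one homeomorphism, it can therefore be assumed that $\alpha=r\beta$ for an integer $r\geq 1$. For $0\leq n,j\leq N$, define
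\[
v(n,j)=r\,\bigl(F_{n+1}a_{n}+F_{n}a_{n+1}+qF_{j+1}b_{j}+qF_{j}b_{j+1}\bigr).
\]
By parts (2) and (3) of lemma \ref{path}, this is a nonseparating vertex of $\HC$. By part (1), $v(p)$ and $v(p')$ have disjoint representatives whenever $\|p-p'\|\leq 1$. This gives the upper bound.

For the lower bound, let $D=d(v(n,j),v(n',j'))$. Apply lemma \ref{sum} and divide by $r$. Each of the numbers $qF_{j'+1}$ and $F_{n'+1}$ is then a sum of at most $K^{D}$ terms taken from
\[
\pm F_{n},\quad \pm F_{n+1},\quad \pm qF_{j},\quad \pm qF_{j+1}.
\]
No term exceeds $qF_{j+1}$ in absolute value, so the first sum gives
\[
F_{j'+1}\leq K^{D}F_{j+1}.
\]
In the second sum, delete the terms $\pm qF_{j}$ and $\pm qF_{j+1}$. This leaves an integer $t$ with $|t|\leq K^{D}F_{n+1}$ and $t\equiv F_{n'+1} \pmod q$. Since $0<F_{n'+1}\leq q/2$, the congruence forces $|t|\geq F_{n'+1}$. Hence
\[
F_{n'+1}\leq K^{D}F_{n+1}.
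\]
Both inequalities also hold with the two vertices interchanged. By (\ref{growth}),
\[
K^{D}\geq (3/2)^{\max(|n-n'|,\,|j-j'|)},
\]
and the lower bound follows on taking logarithms.
\end{proof}

That such grids rule out hyperbolicity is well known. The usual bisection argument (compare \cite[proposition III.H.1.6]{BH}) is included for completeness.

\begin{proof}[Proof of theorem \ref{main}]
Suppose $\HC$ is $\delta$-hyperbolic. If an edge path of length at most $2^{k}$ has the same endpoints as a geodesic, then every point of the geodesic is within $\rho=k\delta+1$ of a vertex of the path. This is clear for $k=0$, and follows in general by cutting the path in half and using induction.

Apply theorem \ref{grid} with $N=2^{k-1}$, and let $x$ be the midpoint of a geodesic from $v(0,0)$ to $v(N,N)$. The boundary of the square consists of two routes from $(0,0)$ to $(N,N)$, each giving a path of length at most $2^{k}$. So $x$ is within $\rho$ of both $v(p)$ and $v(p')$, for some $p$ on one route and $p'$ on the other, and $\|p-p'\|\leq 2\rho/\epsilon$. The distance from $p$ to the other route equals its distance to the nearer of $(0,0)$ and $(N,N)$. Therefore $x$ is within $\rho+2\rho/\epsilon$ of an endpoint of the geodesic. As the geodesic has length at least $\epsilon N$,
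\[
\epsilon\,2^{k-2}\leq (k\delta+1)(1+2/\epsilon).
\]
This is false for large $k$.
\end{proof}

\textbf{Disconnected surfaces.} In \cite{Irmer}, $S$ may be disconnected. Let $S_{0}$ be a component of genus $g>3$ on which $\alpha$ restricts to a class $\alpha_{0}\neq 0$, and fix a multicurve $m$ representing the rest of $\alpha$ in the other components. Adding $m$ maps $\mathcal{HC}(S_{0},\alpha_{0})$ into $\HC$, and restriction to $S_{0}$ is a left inverse. Neither map increases distances, so the first preserves them. Theorem \ref{grid}, and with it theorem \ref{main}, therefore holds for $S$.

\medskip

\textbf{Remark.} The lower bound in theorem \ref{grid} used only the weights of the two vertices, and these are unchanged by homeomorphisms. Both theorems therefore remain true in the quotient of the one-skeleton by any group of mapping classes fixing $\alpha$, such as the Torelli group. The quasi-flats of \cite{Irmer} lie in a single orbit of the Torelli group, so they collapse to a point in that quotient.

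\end{document}
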